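\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{proposition}{\bf Proposition}[section]
\newtheorem{remark}{\bf Remark}[section]
\newtheorem{definition}{\bf Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\tu}{\widetilde u}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1.}\ }{\hfill$\Box$\par\medskip}

\begin{document}
\title{A short proof of the Ioku--Ruf--Terraneo theorem\\ on a critical heat equation in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A heat equation on a disc with a nonlinearity of Trudinger--Moser growth is considered. Ioku, Ruf and Terraneo proved that a singular stationary solution $\tu$ is a sharp threshold for this equation, with a) well-posedness below $\tu$, b) non-uniqueness at $\tu$, c) non-existence for larger multiples of $\tu$. We give an elementary proof of their whole theorem. One contraction in the supremum norm produces the regular solution for all data up to and including the threshold, of either sign. The estimate behind it follows from Jensen's inequality and the bound $1/(4\pi t)$ for the heat kernel. Non-existence follows by testing the equation against a polynomial bump.
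\end{abstract}

\section{Introduction}
Let $B=B_\rho(0)\subset\R^2$ be a disc, and consider the problem
\begin{equation}\label{P}
\left\{
\begin{aligned}
&\partial_tu-\Delta u=f(u)&&\text{in } B,\ t>0,\\
&u(t,x)=0&&\text{on }\partial B,\ t>0,\\
&u(0,x)=u_0(x)&&\text{in } B,
\end{aligned}
\right.
\end{equation}
where
\begin{equation}\label{f}
f(s)=\begin{cases}|s|^{-3}e^{s^2}&\text{if }|s|>\beta,\\ \alpha s^2&\text{if }|s|\le\beta,\end{cases}
\qquad \beta=\sqrt{5/2},\quad \alpha=\beta^{-5}e^{\beta^2}.
\end{equation}
The function $f$ is even, convex and of class $C^1$. For a suitable radius $\rho$ the equation has a stationary solution $\tu$ which equals $\sqrt{-2\log|x|}$ near the origin. Ioku--Ruf--Terraneo \cite{IRT} discovered that this function separates three regimes.

\medskip\noindent
{\bf Theorem A} (\cite{IRT}). {\it Take $u_0=\mu\,\tu$ with $\mu>0$ in \eqref{P}.

\smallskip\noindent
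1) {\rm (well-posedness)} For $\mu<1$ there is a regular local solution, unique in a suitable ball of an Orlicz space.

\smallskip\noindent
2) {\rm (non-uniqueness)} For $\mu=1$ there are two solutions: $\tu$ itself, and one which is bounded for $t>0$.

\smallskip\noindent
3) {\rm (non-existence)} For $\mu>1$ there is no non-negative local solution.}

\medskip
The purpose of this paper is to give a simpler proof of this result in its full form, Theorem \ref{main} below. The hard point is the existence of the regular solution for $\mu=1$. We deduce it from the pointwise inequalities
\begin{equation}\label{idea}
\exp\Big(\tfrac12\,(e^{t\Delta}u_0)^2\Big)\ \le\ 1+e^{t\Delta}\big(e^{u_0^2/2}-1\big)\ \le\ t^{-1/2},
\end{equation}
valid for small $t$. The function in the middle solves the linear heat equation, so the semigroup law takes care of the Duhamel integral.

In Section 2 we discuss earlier work and state the theorem. Section 3 lists the linear facts that we use and defines the solutions. In Section 4 we construct $\tu$. In Section 5 we prove \eqref{idea}, existence for $\mu\le1$ and uniqueness for $\mu<1$. Non-uniqueness is deduced in Section 6, and Section 7 treats $\mu>1$. No result of \cite{IRT}, or of any other paper on nonlinear equations, is assumed.

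\section{Origin of the problem and main result}
\subsection{Polynomial and exponential nonlinearities}
For $f(s)=|s|^{p-1}s$, the local theory with data in Lebesgue spaces is due to Weissler \cite{W1} and Brezis--Cazenave \cite{BC}. When $N\ge3$ and $p=N/(N-2)$, Ni--Sacks \cite{NS} found a singular stationary solution on a ball from which a regular solution also departs. Terraneo \cite{Te} obtained non-uniqueness on $\R^N$.

In the plane the corresponding growth is $e^{s^2}$, and the data space is $\exp L^2$. Existence for small data and non-existence for some large data were shown in \cite{RT,I,IRT0}. The choice \eqref{f} comes from the observation of de Figueiredo--Ruf \cite{deFR} that $\sqrt{-2\log|x|}$ solves $-\Delta u=u^{-3}e^{u^2}$. It leads to the following threshold function, introduced in \cite{IRT}. Put $r_0=e^{-5/4}$.

\begin{proposition}\label{sing}
There are $\rho>r_0$ and a radial, strictly decreasing function $\tu\in C^2(\overline B\setminus\{0\})$, where $B=B_\rho(0)$, such that $-\Delta\tu=f(\tu)$ in $B\setminus\{0\}$, $\tu=0$ on $\partial B$, and
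\begin{itemize}
\item[\rm(i)] $\tu(x)=\sqrt{-2\log|x|}$ for $0<|x|\le r_0$;
\item[\rm(ii)] $f(\tu)\in L^1(B)$, and $\int_B\big(\tu\,\Delta\varphi+f(\tu)\varphi\big)dx=0$ for all $\varphi\in C^2(\overline B)$ vanishing on $\partial B$.
\end{itemize}
\end{proposition}

\subsection{Main result}
From now on $B$ is the disc of Proposition \ref{sing}, and all function spaces are taken over $B$. Set
\[
\gamma=\int_Bf(\tu)\,dx,\qquad
\|\phi\|_{L^f_\gamma}=\inf\Big\{\lambda>0:\int_Bf(\phi/\lambda)\,dx\le\gamma\Big\},
\]
\[
M_{T,\mu^*}=\Big\{u\in L^\infty(0,T;\exp L^2):\ \sup_{0<t<T}\|u(t)\|_{L^f_\gamma}\le\mu^*\Big\}.
\]
The Schwarz symmetrization $\phi^\sharp$ is the radial non-increasing function on $B$ equimeasurable with $|\phi|$. Weak and $\exp L^2$-classical solutions are defined in Section \ref{defs}.

\begin{theorem}[{\cite[Theorem 2.1]{IRT}}]\label{main}
Let $u_0:B\to\R$ be measurable, and let
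\begin{equation}\label{mu}
\mu=\sup_{x\in B\setminus\{0\}}\frac{u_0^\sharp(x)}{\tu(x)}.
\end{equation}
1) (well-posedness) Let $\mu<\mu_1<1$. For some $T>0$, problem \eqref{P} has exactly one weak solution in $M_{T,\mu_1}$. This solution is $\exp L^2$-classical.

\medskip\noindent
2) (existence and non-uniqueness) Let $\mu\le1$. Then \eqref{P} has a local $\exp L^2$-classical solution which, for each $\mu^*>\mu$, lies in $M_{T,\mu^*}$ when $T$ is small. For $\mu<1$ it is the solution of 1). For $u_0=\tu$, the stationary function $\tu\in M_{T,1}$ is a second weak solution, so that uniqueness fails in $M_{T,\mu_2}$ for every $\mu_2>1$ and small $T$.

\medskip\noindent
3) (non-existence) Let $u_0=\mu\,\tu$ with $\mu>1$. Then for no $T>0$ does \eqref{P} have a non-negative solution on $(0,T)$, either $\exp L^2$-classical or weak.
\end{theorem}

In \cite{IRT}, part 3) is stated for classical solutions, and the proof of part 2) is written for $u_0\ge0$. The argument below needs neither restriction.

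\subsection{Earlier proofs and sources of the method}
In \cite{IRT}, part 1) is proved by a contraction based on smoothing estimates in Orlicz spaces. Part 2) needs a second construction: a cubic heat equation is solved in the Lorentz spaces $L^{2,q}$, its solution is turned into a supersolution by the transformation of Fujishima--Ioku \cite{FI}, and Perron's method is applied. Fujishima--Ioku--Ruf--Terraneo \cite{FIRT} follow the same route for more general nonlinearities. Part 3) combines a necessary condition on $\|e^{t\Delta}u_0\|_{L^\infty}$ with a lower bound for the Dirichlet heat kernel. Here one contraction replaces both constructions, and none of these tools is needed.

The closest work to our existence proof is that of Ibrahim--Kikuchi--Nakanishi--Wei \cite{IKNW}. They treat a related equation on $\R^2$ with one radial datum, by explicit computations with its linear evolution. The idea of seeking the solution as the linear evolution plus a correction of size $|\log t|^{-1/2}$ is theirs. Dominating the nonlinearity by a time-dependent multiple of a solution of the heat equation, with the help of Jensen's inequality, goes back to Weissler \cite{W1,W2} and Robinson--Sier\.z\k{e}ga \cite{RS}; see \cite{FI,MS} for general nonlinearities. Our contribution is to join these two ideas through \eqref{idea}. This inequality uses only the distribution function of $u_0$, and it gives a single majorant for both $f$ and $f'$.

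The remaining steps use classical methods. The uniqueness proof is a Gronwall argument in the spirit of \cite{W1,BC}. The non-existence proof is Kaplan's method \cite{K} on a small disc. The monotonicity of the flux used in Section 4 also appears in \cite{IRT,IKNW}, as the last step of longer arguments.

\section{Preliminary results}
\subsection{Orlicz spaces}
The space $\exp L^2$ is the Orlicz space of the Young function $e^{s^2}-1$; see \cite[Chapter 8]{AF}. It is the dual of $L\log^{1/2}L$, in which bounded functions are dense. Since $c(e^{s^2/2}-1)\le f(s)\le C(e^{s^2}-1)$, the Luxemburg norm $\|\cdot\|_{L^f_\gamma}$ of the Young function $f/\gamma$ is an equivalent norm on $\exp L^2$. By its definition and monotone convergence, for $\lambda>0$,
\begin{equation}\label{norm}
\|\phi\|_{L^f_\gamma}\le\lambda\iff\int_Bf(\phi/\lambda)\,dx\le\gamma.
\end{equation}
In particular $\|\tu\|_{L^f_\gamma}\le1$. Also $\|\phi\|_{L^f_\gamma}\le c_0\|\phi\|_{L^\infty}$, where $c_0=\|1\|_{L^f_\gamma}$.

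\subsection{Heat kernel}
The Dirichlet heat semigroup $e^{t\Delta}$ on $B$ is strongly continuous on $L^2$, and its kernel $G$ is symmetric and satisfies
\begin{equation}\label{G}
0\le G(x,y,t)\le\frac1{4\pi t},\qquad\int_BG(x,y,t)\,dy\le1;
\end{equation}
see \cite[Appendix B]{QS}. Let $\phi\in L^1$, and let $H\ge0$ be convex with $H(0)=0$. Complete $G(x,y,t)\,dy$ to a probability measure by adding an atom at which $\phi=0$. Jensen's inequality then gives
\begin{equation}\label{J}
H(e^{t\Delta}\phi)\le e^{t\Delta}H(\phi).
\end{equation}
The choice $H(s)=|s|^p$ yields
\begin{equation}\label{Lp}
\|e^{t\Delta}\phi\|_{L^\infty}\le t^{-1/p}\|\phi\|_{L^p},\qquad 1\le p<\infty.
\end{equation}
If $\mu$ in \eqref{mu} is finite and $\lambda>\mu$, the choice $H(s)=f(s/\lambda)$ yields
\[
\int_Bf(e^{t\Delta}u_0/\lambda)\,dx\le\int_Bf(u_0/\lambda)\,dx=\int_Bf(u_0^\sharp/\lambda)\,dx\le\gamma,
\]
and therefore
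\begin{equation}\label{lin}
\|e^{t\Delta}u_0\|_{L^f_\gamma}\le\mu\qquad\text{for all }t\ge0.
\end{equation}

We write
\[
\I[h](t)=\int_0^te^{(t-s)\Delta}h(s)\,ds
\]
for the Duhamel integral. We shall use linear parabolic regularity in the following form; see \cite[Chapters III and IV]{LSU} or \cite[Appendix B]{QS}.

\medskip\noindent
{\bf (R)} {\it Let $\phi\in L^\infty$ and $h\in L^\infty((0,T)\times B)$. Then $z=e^{t\Delta}\phi+\I[h]$ is locally H\"older continuous on $(0,T]\times\overline B$ and vanishes on $\partial B$. If $h$ is also locally H\"older continuous on that set, then $z\in C^{1,2}((0,T]\times\overline B)$ and $\partial_tz-\Delta z=h$.}

\subsection{Weak and classical solutions}\label{defs}
Let $u_0\in\exp L^2$ and $0<T<\infty$. Functions which agree almost everywhere are identified.

\begin{definition}[Weak solution]
A function $u\in L^\infty(0,T;\exp L^2)$ with $f(u)\in L^1_{loc}((0,T);L^1)$ is a weak solution of \eqref{P} if $u(t)\to u_0$ weakly$^*$ in $\exp L^2$ as $t\to0$, and
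\begin{equation}\label{weak}
\frac d{dt}\int_Bu\varphi\,dx=\int_B\big(u\,\Delta\varphi+f(u)\varphi\big)dx\qquad\text{in }\mathcal D'(0,T)
\end{equation}
for all $\varphi\in C^2(\overline B)$ vanishing on $\partial B$.
\end{definition}

\begin{definition}[Classical solution]
A function $u\in C((0,T];\exp L^2)\cap L^\infty_{loc}((0,T);L^\infty)$ is an $\exp L^2$-classical solution of \eqref{P} if it belongs to $C^{1,2}((0,T)\times B)\cap C((0,T)\times\overline B)$, satisfies the equation and the boundary condition pointwise, and $\|u(t)-e^{t\Delta}u_0\|_{\exp L^2}\to0$ as $t\to0$.
\end{definition}

\begin{remark}\rm
The test functions in \eqref{weak} encode the Dirichlet condition. The definition printed in \cite{IRT} mentions only the equation in $\mathcal D'((0,T)\times B)$, and the boundary condition enters there through the integral equation
\begin{equation}\label{mild}
u(t)=e^{t\Delta}u_0+\I[f(u)](t).
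\end{equation}
Some boundary condition must be understood. Otherwise one could solve the equation on $B_{2\rho}(0)$ with a smooth non-negative bump supported outside $\overline B$ as datum, restrict to $B$, and contradict uniqueness for $u_0=0$. We prove part 1) for both readings, \eqref{weak} and \eqref{mild}.
\end{remark}

\section{Construction of a singular stationary solution}
\begin{pf}[Proof of Proposition \ref{sing}]
The function $U(r)=\sqrt{-2\log r}$ satisfies $rU'=-1/U$, and $U\ge U(r_0)=\beta$ on $(0,r_0]$. Hence on this interval $(rU')'=-1/(rU^3)=-rf(U)$. Let $V$ be the solution of
\[
(rV')'=-rf(V)
\]
which equals $U$ on $(0,r_0]$, continued to the right. Since $rV'$ is non-increasing, for $r\ge r_0$ we have
\[
rV'(r)\le-\frac1\beta,\qquad V(r)\le\beta-\frac1\beta\log\frac r{r_0}.
\]
So, while $V$ is positive and $r\ge r_0$, both $r$ and $V$ stay bounded, and by the equation so does $V'$. Thus $V$ continues up to a first zero $\rho$. Put $\tu(x)=V(|x|)$. Only (ii) remains to be checked. As $\varepsilon\to0$,
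\[
\int_{\varepsilon<|x|<\rho}f(\tu)\,dx=2\pi\big(\varepsilon V'(\varepsilon)-\rho V'(\rho)\big)\to-2\pi\rho V'(\rho),
\]
so $f(\tu)\in L^1$. Since $\tu$ and $\varphi$ vanish on $\partial B$, Green's formula gives
\[
\int_{\varepsilon<|x|<\rho}\big(\tu\,\Delta\varphi+f(\tu)\varphi\big)dx
=\int_{|x|=\varepsilon}\big(\varphi\,\partial_r\tu-\tu\,\partial_r\varphi\big)dS
=O\Big(\frac1{U(\varepsilon)}+\varepsilon U(\varepsilon)\Big),
\]
which tends to $0$.
\end{pf}

\section{Existence and well-posedness result}
Throughout this section $\mu\le1$. By Proposition \ref{sing}\,(i), this implies
\begin{equation}\label{tail}
|\{|u_0|>\lambda\}|\le|\{\tu>\lambda\}|=\pi e^{-\lambda^2}\qquad\text{for }\lambda\ge\beta.
\end{equation}
Put
\[
\ell(t)=\sqrt{\log(1/t)},\qquad a(t)=e^{t\Delta}u_0,\qquad w(t)=1+e^{t\Delta}\big(e^{u_0^2/2}-1\big),
\]
and define $T_0$ by $\ell(T_0)=4e^3$. Thus $\ell\ge4e^3$ on $(0,T_0]$.

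\begin{lemma}\label{L1}
For $0<t\le T_0$ we have $e^{a(t)^2/2}\le w(t)\le t^{-1/2}$ in $B$. In particular $|a(t)|\le\ell(t)$.
\end{lemma}

\begin{pf}
The first inequality is \eqref{J} with $H(s)=e^{s^2/2}-1$. For the second, let $\psi=e^{u_0^2/2}$ and $k=1/(2\sqrt t)\ge e^{\beta^2/2}$. By \eqref{tail}, $|\{\psi>\sigma\}|\le\pi\sigma^{-2}$ for $\sigma\ge k$. Since $\psi-1\le(k-1)+(\psi-k)_+$, the bounds \eqref{G} give
\[
w(t)\le k+\frac1{4\pi t}\int_B(\psi-k)_+\,dx\le k+\frac1{4\pi t}\int_k^\infty\frac{\pi}{\sigma^2}\,d\sigma=k+\frac1{4tk}=t^{-1/2}.
\]
The last assertion follows because $t^{-1/2}=e^{\ell(t)^2/2}$.
\end{pf}

\begin{lemma}\label{L2}
On $(0,T_0]\times B$ the function $K(t)=2e^3\,t^{-1/2}\ell(t)^{-2}\,w(t)$ satisfies
\begin{itemize}
\item[\rm(i)] $f(a+z)\le K$ and $|f'(a+z)|\le K$ whenever $|z|\le1/\ell$;
\item[\rm(ii)] $\I[K]\le1/\ell\le1/2$.
\end{itemize}
\end{lemma}

\begin{pf}
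(i) Since $|a|\le\ell$ and $|z|\le1/\ell\le1$, we have $|a+z|\le b:=\sqrt{a^2+3}$. As $b>\beta$, both $f(b)=b^{-3}e^{b^2}$ and $f'(b)=(2b^{-2}-3b^{-4})e^{b^2}$ are at most
\[
\frac{2e^{b^2}}{b^2}=2e^3\,\frac{e^{a^2/2}}{a^2+3}\,e^{a^2/2}\le2e^3\,\frac{e^{\ell^2/2}}{\ell^2+3}\,w\le K.
\]
Here we used Lemma \ref{L1} and the fact that $e^{\sigma/2}/(\sigma+3)$ increases for $\sigma\ge0$. Since $f(s)$ and $|f'(s)|$ increase with $|s|$, (i) follows.

\smallskip\noindent
(ii) For $0<s<t$ we have $\ell(s)\ge\ell(t)$. The semigroup law and $e^{(t-s)\Delta}1\le1$ give $e^{(t-s)\Delta}w(s)\le w(t)$. Hence, by Lemma \ref{L1},
\[
\I[K](t)\le\frac{2e^3\,w(t)}{\ell(t)^2}\int_0^ts^{-1/2}ds=\frac{4e^3\sqrt t\,w(t)}{\ell(t)^2}\le\frac{4e^3}{\ell(t)^2},
\]
and (ii) follows from $\ell\ge4e^3$.
\end{pf}

\begin{proposition}\label{ex}
If $\mu\le1$, then \eqref{mild} has a solution $u$ on $(0,T_0]$ with
\begin{equation}\label{bounds}
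0\le u(t)-e^{t\Delta}u_0\le\frac1{\ell(t)},\qquad\|u(t)\|_{L^f_\gamma}\le\mu+\frac{c_0}{\ell(t)}.
\end{equation}
It is both an $\exp L^2$-classical and a weak solution of \eqref{P}.
\end{proposition}

\begin{pf}
Let $X$ be the set of measurable functions $v$ on $(0,T_0]\times B$ with $0\le v\le1/\ell$. It is complete for the supremum norm $\|\cdot\|_\infty$. Put $\Phi(v)=\I[f(a+v)]$. By Lemma \ref{L2} and the mean value theorem, for $v,v_1,v_2\in X$,
\[
0\le\Phi(v)\le\I[K]\le\frac1\ell,\qquad
|\Phi(v_1)-\Phi(v_2)|\le\I[K]\,\|v_1-v_2\|_\infty\le\frac12\|v_1-v_2\|_\infty.
\]
So $\Phi$ has a fixed point $v\in X$, and $u=a+v$ solves \eqref{mild}. The bounds \eqref{bounds} follow from $v\in X$ and \eqref{lin}.

Since $|u|\le\ell+1$, the function $u$ is bounded on $[\tau,T_0]\times B$ for each $\tau>0$. Restart \eqref{mild} at time $\tau$. By the first part of (R), $u$ and hence $f(u)$ are locally H\"older continuous. By the second part, $u$ belongs to $C^{1,2}((0,T_0]\times\overline B)$ and satisfies the equation and the boundary condition. Together with \eqref{bounds}, this shows that $u$ is $\exp L^2$-classical.

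Green's formula gives \eqref{weak}. Finally, $u(t)$ is bounded in $\exp L^2$ and tends to $u_0$ in $L^2$ as $t\to0$. Since bounded functions are dense in the predual, $u(t)\to u_0$ weakly$^*$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}.\,1)]
Choose $T\le T_0$ with $c_0/\ell(T)\le\mu_1-\mu$. The solution of Proposition \ref{ex} then lies in $M_{T,\mu_1}$, and it remains to prove uniqueness.

Fix $1<p<\mu_1^{-2}$. Then $(f(s)+|f'(s)|)^p\le Ce^{ps^2}\le C'(1+f(s/\mu_1))$ for all $s$. By \eqref{norm},
\begin{equation}\label{sub}
\sup_{0<t<T}\big(\|f(u(t))\|_{L^p}+\|f'(u(t))\|_{L^p}\big)\le C\qquad\text{for all }u\in M_{T,\mu_1}.
\end{equation}
In particular $\I[f(u)]$ is bounded, by \eqref{Lp}.

Every weak solution $u\in M_{T,\mu_1}$ satisfies \eqref{mild}. Indeed, if $\varphi$ is a Dirichlet eigenfunction, $-\Delta\varphi=\nu\varphi$, then \eqref{weak} is a linear differential equation for $\int_Bu\varphi\,dx$, whose solution is
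\[
\int_Bu(t)\varphi\,dx=e^{-\nu t}\int_Bu_0\varphi\,dx+\int_0^te^{-\nu(t-s)}\int_Bf(u(s))\varphi\,dx\,ds.
\]
So for almost every $t$ the two sides of \eqref{mild} have the same coefficients in an orthonormal basis of $L^2$.

Now let $u_1,u_2\in M_{T,\mu_1}$ solve \eqref{mild}. Their difference $z=\I[f(u_1)-f(u_2)]$ is bounded, and $|f(u_1)-f(u_2)|\le(|f'(u_1)|+|f'(u_2)|)\,|z|$ by convexity. From \eqref{Lp} and \eqref{sub} we obtain
\[
\|z(t)\|_{L^\infty}\le C\int_0^t(t-s)^{-1/p}\|z(s)\|_{L^\infty}\,ds.
\]
Thus $Z=\sup_{0<t<T}e^{-\kappa t}\|z(t)\|_{L^\infty}$ is finite and satisfies $Z\le CZ\int_0^\infty s^{-1/p}e^{-\kappa s}ds$. For large $\kappa$ this forces $Z=0$.
\end{pf}

\section{Non-uniqueness result}
\begin{pf}[Proof of Theorem \ref{main}.\,2)]
Let $u$ be the solution of Proposition \ref{ex}. By \eqref{bounds}, it lies in $M_{T,\mu^*}$ as soon as $T\le T_0$ and $c_0/\ell(T)\le\mu^*-\mu$. For $\mu<1$ it is, by construction, the solution of part 1).

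Let $u_0=\tu$. Then $u_0^\sharp=\tu$, so $\mu=1$. By Proposition \ref{sing}\,(ii) the stationary function $\tu$ is a weak solution, and it lies in $M_{T,1}$ by \eqref{norm}. It differs from $u$, because $u(t)$ is bounded for every $t>0$ while $\tu$ is unbounded.
\end{pf}

\section{Non-existence result}
\begin{pf}[Proof of Theorem \ref{main}.\,3)]
Let $q(x)=(1-|x|^2)_+$. Then $q^3\in C^2(\R^2)$ and
\[
\Delta(q^3)+12q^3=12\,q(1-q)(2-q)\ge0.
\]
For $0<r<r_0$ let $\varphi(x)=c_r\,q(x/r)^3$, with $c_r$ chosen so that $\int_B\varphi\,dx=1$. This function is supported in $\{|x|\le r\}$ and satisfies $\Delta\varphi\ge-12r^{-2}\varphi$.

Suppose that $u\ge0$ is a weak or $\exp L^2$-classical solution on $(0,T)$, and put $y(t)=\int_Bu(t)\varphi\,dx$. Since $\varphi$ has compact support in $B$, identity \eqref{weak} holds in both cases. So $y$ is locally absolutely continuous, and Jensen's inequality gives
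\[
y'\ge f(y)-12r^{-2}y\qquad\text{a.e. in }(0,T).
\]
In both cases the initial condition gives
\[
y(0^+)=\mu\int_B\tu\,\varphi\,dx>m:=\mu\sqrt{-2\log r}.
\]
For $s\ge m$ we have $e^{s^2/\mu^2}\ge r^{-2}$. Since $\mu>1$ and $m\to\infty$ as $r\to0$, for all small $r$ it follows that
\[
f(s)\ge r^{-2}\,s^{-3}e^{(1-\mu^{-2})s^2}\ge r^{-2}(12s+s^2)\qquad\text{for all }s\ge m.
\]
Hence $y'\ge r^{-2}y^2$ as long as $y>m$. Therefore $y$ increases and stays above $m$ on $(0,T)$. Integrating, we find
\[
0<\frac1{y(t)}\le\frac1m-\frac t{r^2},\qquad0<t<T.
\]
Thus $T\le r^2/m$ for all small $r$, which contradicts $T>0$.
\end{pf}

\end{document}
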